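\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,float}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cl}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\isat}{sat^\ast}

\begin{document}

\title[Induced Saturation Numbers of Order $\sqrt n$]{Induced Saturation Numbers of Order $\sqrt n$\\ in the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

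\begin{abstract}
For a poset $\PP$, the induced saturation number $\isat(n,\PP)$ is the least size of a family of subsets of $[n]$ that is maximal among those with no induced copy of $\PP$. Ferrara et al.\ (2017) showed that $\isat(n,\PP)\geq\log_2 n$ for every non-trivial poset with the unique cover twin property, and the work of Freschi et al.\ (2023) raised this to $2\sqrt n$ for $n\geq 12$.

We determine the best possible bound up to an additive constant. Every such poset satisfies $\isat(n,\PP)>4\sqrt n-42$, and there is one on nine elements with $\isat(n,\PP)<4\sqrt n+5$ for all $n\geq 500$. This example disproves the conjecture of Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os that an unbounded induced saturation number is at least $n+1$. It also shows that $\sqrt n$ is the correct order in the dichotomy theorem for arbitrary posets.
\end{abstract}

\maketitle

\section{Introduction}

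All posets in this paper are finite. We write $[n]=\{1,2,\ldots,n\}$, and $\B_n$ for the \emph{Boolean lattice} $(2^{[n]},\subseteq)$. Every family $\F\subseteq 2^{[n]}$ is regarded as a poset under inclusion. An \emph{induced copy} of a poset $\PP=(P,\leq)$ in $\F$ is the image of an injection $f:P\to\F$ for which $p\leq q$ holds exactly when $f(p)\subseteq f(q)$. The family $\F$ is \emph{induced-$\PP$-saturated} in $\B_n$ if
\begin{itemize}
\item there is no induced copy of $\PP$ in $\F$, and
\item there is one in $\F\cup\{S\}$ for each $S\in 2^{[n]}\setminus\F$.
\end{itemize}
The smallest size of such a family is the \emph{induced saturation number} $\isat(n,\PP)$.

Minimum saturation problems go back to the work of Erd\H{o}s, Hajnal and Moon~\cite{EHM} on graphs. They were brought to posets by Gerbner et al.~\cite{GKLPPP}, and the induced version is due to Ferrara et al.~\cite{FKKMRSS}. We are concerned with how slowly $\isat(n,\PP)$ can tend to infinity.

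\subsection{The Unique Cover Twin Property}

We write $p\parallel q$ when $p$ and $q$ are incomparable, and we call $q$ a \emph{cover} of $p$ when $p<q$ and no element lies strictly between them.

\begin{definition}[Unique Cover Twin Property~\cite{FKKMRSS}]
A poset has the \emph{Unique Cover Twin Property} (UCTP) if, whenever $q$ is the only cover of $p$, some element other than $p$ is also covered by $q$. The class of posets with UCTP and at least two elements is denoted by $\mathbb P$.
\end{definition}

The class $\mathbb P$ contains the non-trivial antichains, the diamond and the butterfly. The main theorem of~\cite{FKKMRSS} is a lower bound for the whole class.

\begin{thm}[Ferrara et al.~\cite{FKKMRSS}]\label{thm:log}
Every $\PP\in\mathbb P$ satisfies $\isat(n,\PP)\geq\lceil\log_2 n\rceil$.
\end{thm}

\subsection{The Dichotomy Conjecture}

Keszegh et al.~\cite{KLMPP} observed that the induced saturation number of an arbitrary poset is either bounded or at least $\log_2 n$, and they proposed a much stronger statement.

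\begin{conj}[Keszegh, Lemons, Martin, P\'alv\"olgyi, Patk\'os~\cite{KLMPP}]\label{conj:dich}
For every poset $\PP$, either $\isat(n,\PP)$ is bounded or $\isat(n,\PP)\geq n+1$ for all $n$.
\end{conj}

The best general result toward this conjecture is the following. It also gives the best previous bound for the class $\mathbb P$.

\begin{thm}[Freschi, Piga, Sharifzadeh, Treglown~\cite{FPST}]\label{thm:FPST}
For every poset $\PP$, either $\isat(n,\PP)$ is bounded or, for all $n$,
\begin{align*}
\isat(n,\PP)\geq\min\{2\sqrt n,\; n/2+1\}.
\end{align*}
\end{thm}

For some time the diamond was a candidate for growth of order $\sqrt n$. Martin, Smith and Walker~\cite{MSW} proved the lower bound $\sqrt n$ for it, and Ivan~\cite{Ivan} improved this to $(4-o(1))\sqrt n$ and conjectured that $\sqrt n$ was the true order. However, Ivan and Jaffe~\cite{IJdiamond} have since shown that the value is $n+1$. They also proved~\cite{IJfour} that every poset on at most four elements has bounded or linear induced saturation number. The prevailing conjecture, recorded in both of these papers, has been that the same is true of all posets.

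\subsection{Summary of Results}

Our first result strengthens Theorem~\ref{thm:log}, and asymptotically doubles the bound that Theorem~\ref{thm:FPST} gives for $\mathbb P$.

\begin{thm}\label{thm:lower}
If $\PP\in\mathbb P$ and $n\geq 1$, then
\begin{align*}
\isat(n,\PP)>4\sqrt n-42.
\end{align*}
\end{thm}

Let $\V_2$ consist of one element below two incomparable elements, let $\Lambda_2$ be its dual, and let $\mathcal A_3$ be the antichain on three elements. Define $\Q$ to be the disjoint union of these three posets, with no relations between them (Figure~\ref{fig:Q}). The only elements of $\Q$ with exactly one cover are the two minimal elements of $\Lambda_2$, and they share that cover. Hence $\Q\in\mathbb P$.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}
\tikzset{vertex/.style={shape=circle,draw,fill,minimum size=.2cm,inner sep=0}}
\node[vertex] (a) at (0,0) {};
\node[vertex] (b) at (-.5,1) {};
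\node[vertex] (c) at (.5,1) {};
\draw (b)--(a)--(c);
\node[vertex] (d) at (2,1) {};
\node[vertex] (e) at (1.5,0) {};
\node[vertex] (f) at (2.5,0) {};
\draw (e)--(d)--(f);
\node[vertex] at (3.6,.5) {};
\node[vertex] at (4.4,.5) {};
\node[vertex] at (5.2,.5) {};
\end{tikzpicture}
\end{center}
\caption{The poset $\Q=\V_2+\Lambda_2+\mathcal A_3$.}\label{fig:Q}
\end{figure}

\begin{thm}\label{thm:Q}
If $n\geq 500$, then
\begin{align*}
4\sqrt n-42<\isat(n,\Q)\leq 2\left\lceil 2\sqrt{n+4}\,\right\rceil+2<4\sqrt n+5.
\end{align*}
The same bounds hold for the connected poset $\widehat\Q\in\mathbb P$ obtained by adding a least and a greatest element to $\Q$.
\end{thm}

Together, the two theorems give the optimal form of Theorem~\ref{thm:log}.

\begin{corollary}\label{cor:main}
We have
\begin{align*}
\min_{\PP\in\mathbb P}\isat(n,\PP)=4\sqrt n+O(1).
\end{align*}
In particular, Conjecture~\ref{conj:dich} is false, even with $n+1$ replaced by any function that grows faster than $\sqrt n$, and Theorem~\ref{thm:FPST} is sharp up to a factor of $2+o(1)$.
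\end{corollary}

The construction for Theorem~\ref{thm:Q} is given in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Neither proof relies on the results quoted above.

\section{An Upper Bound on the Induced Saturation Number}\label{sec:upper}

Our ground set is the edge set of a bipartite graph, which can be pictured as a grid with a few cells missing. The family consists of the rows, the columns, their complements, and the two trivial sets. A grid family, made of rows and complements of columns, was used by Freschi et al.~\cite{FPST} to show the limits of their counting argument. Here the missing cells allow us to obtain a family that is actually saturated.

Let $A$ and $B$ be disjoint sets with $|A|,|B|\geq 19$. Let $\Gamma$ be obtained from the complete bipartite graph with classes $A$ and $B$ by deleting a matching $M$ with $|M|\geq 4$, and let $E$ be the edge set of $\Gamma$. For a vertex $v$, the \emph{star} $L_v$ is the set of edges at $v$, and the \emph{co-star} is $U_v=E\setminus L_v$. Put
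\begin{align*}
\F_\Gamma=\{\emptyset,E\}\cup\{L_v: v\in A\cup B\}\cup\{U_v:v\in A\cup B\},
\end{align*}
so that $|\F_\Gamma|=2(|A|+|B|)+2$.

Distinct stars are incomparable, distinct co-stars are incomparable, and no co-star is contained in a star. Further, $L_u\subseteq U_v$ exactly when no edge is incident to both $u$ and $v$. Thus
\begin{align}\label{eq:rel}
L_u\parallel U_v\ \text{ if $u=v$ or $uv\in E$},\qquad\qquad L_u\subsetneq U_v\ \text{ otherwise.}
\end{align}
Complementation in $E$ preserves $\F_\Gamma$ and exchanges stars with co-stars. Since $\Q$ is self-dual, it also takes induced copies of $\Q$ to induced copies of $\Q$.

We write $\V_2(X;Y,Z)$ for a copy of $\V_2$ with least element $X$, and $\Lambda_2(X;Y,Z)$ for a copy of $\Lambda_2$ with greatest element $X$.

\begin{lem}\label{lem:free}
The family $\F_\Gamma$ contains no induced copy of $\Q$.
\end{lem}

\begin{proof}
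Suppose that it contains one. No element of $\Q$ is comparable to all the others, so the copy consists of stars and co-stars. Its non-trivial components therefore have the form $\V_2(L_p;U_u,U_v)$ and $\Lambda_2(U_w;L_x,L_y)$. By~\eqref{eq:rel}, if $L_z$ is incomparable to two distinct co-stars whose vertices lie in the same class, then $z$ lies in the opposite class.

Assume that $u$, $v$ and $w$ all lie in one class. The stars $L_x$ and $L_y$ are incomparable to $U_u$ and $U_v$, so $x$ and $y$ lie in the other class. As $L_x,L_y\subseteq U_w$, both $xw$ and $yw$ belong to $M$. This is impossible, because $M$ is a matching.

So two of $u,v,w$ lie in one class and the third lies in the other. If $L_z$ is incomparable to $U_u$, $U_v$ and $U_w$, then $z$ is in the class of this third vertex, and by~\eqref{eq:rel} it is equal to that vertex. Hence at most one of the three isolated elements of the copy is a star. Applying this to the complementary copy shows that at most one of them is a co-star, a contradiction.
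\end{proof}

\begin{prop}\label{prop:sat}
The family $\F_\Gamma$ is induced-$\Q$-saturated in $(2^E,\subseteq)$.
\end{prop}

\begin{proof}
Let $S\subseteq E$ with $S\notin\F_\Gamma$. By Lemma~\ref{lem:free}, it is enough to find an induced copy of $\Q$ in $\F_\Gamma\cup\{S\}$. By complementation we may assume that $|S|\leq|E|/2$. Call a vertex $v$ \emph{touched} if $L_v\cap S\neq\emptyset$, and \emph{free} if $L_v\parallel S$. Since $S\neq\emptyset$, every untouched vertex is free.

\begin{cl}
Each class has at least eight free vertices. Moreover, $S\parallel U_v$ if $v$ is touched, and $S\subsetneq U_v$ otherwise.
\end{cl}

\begin{proof}
At least $|E|/2\geq(|A|-1)|B|/2$ edges lie outside $S$, and each vertex of $A$ has degree at most $|B|$. So $L_a\not\subseteq S$ for at least $(|A|-1)/2\geq 9$ vertices $a\in A$. The stars of $A$ are pairwise disjoint, so at most one of them contains $S$. This leaves at least eight free vertices in $A$, and the same argument applies to $B$.

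A co-star $U_v$ contains all stars of the class of $v$ except $L_v$, so $U_v\not\subseteq S$. Finally, $S\subseteq U_v$ exactly when $v$ is untouched.
\end{proof}

Let $t_A\geq 1$ and $t_B\geq 1$ be the numbers of touched vertices in $A$ and $B$. Up to exchanging $A$ and $B$, one of the five cases below applies. Indeed, Case~3 applies if one of $t_A,t_B$ equals $2$. Failing that, Case~1 or~2 applies if one of them equals $1$, and Case~4 or~5 applies if both are at least $3$.

In each case we list nine sets that induce $\Q$. Only the pairs consisting of a star and a co-star, and the pairs involving $S$, need to be checked, and for these we use~\eqref{eq:rel} and the claim. When choosing vertices, note that requiring adjacency to $k$ given vertices of one class excludes at most $k$ vertices of the other.

\medskip\noindent\textbf{Case 1:} $t_A=t_B=1$.
Here $S=\{ab\}$ with $a\in A$ and $b\in B$. Choose distinct $a',a''\in A\setminus\{a\}$ and distinct neighbors $b_1,b_2,b_3\neq b$ of $a$. Take
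\begin{align*}
\V_2(S;L_a,L_b),\qquad \Lambda_2(U_a;L_{a'},L_{a''}),\qquad L_{b_1},\ L_{b_2},\ L_{b_3}.
\end{align*}
The co-star $U_a$ is incomparable to $S$, to $L_a$, and to the stars of the neighbors $b,b_1,b_2,b_3$ of $a$. The vertices $a',a'',b_1,b_2,b_3$ are untouched, and hence free.

\medskip\noindent\textbf{Case 2:} $t_A=1$ and $t_B\geq 3$.
Here $S\subsetneq L_a$ for some $a\in A$. Choose an edge $ab\in L_a\setminus S$, so that $b$ is untouched, and choose distinct edges $ab_1,ab_2,ab_3\in S$. Let $a',a''\in A\setminus\{a\}$ be distinct vertices adjacent to all of $b,b_1,b_2,b_3$. Take
\begin{align*}
\V_2(S;L_a,U_b),\qquad \Lambda_2(U_a;L_{a'},L_{a''}),\qquad U_{b_1},\ U_{b_2},\ U_{b_3}.
\end{align*}
Each of $a,a',a''$ is adjacent to each of $b,b_1,b_2,b_3$, so the corresponding stars and co-stars are incomparable. Also $L_a\parallel U_a$. The vertices $a,b_1,b_2,b_3$ are touched, and $a',a''$ are free.

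\medskip\noindent\textbf{Case 3:} $t_B=2$.
Let $b,b'$ be the touched vertices of $B$. At most two pairs of $M$ meet $\{b,b'\}$, and at most one vertex of $A$ has a star containing $S$. Since $|M|\geq4$, there is a pair $a_0b_0\in M$, with $a_0\in A$, such that $b_0\notin\{b,b'\}$ and $S\not\subseteq L_{a_0}$. The vertex $a_0$ has more than two neighbors, so $L_{a_0}\not\subseteq S$, and thus $a_0$ is free. Choose distinct free vertices $a_1,a_2,a_3\in A$ adjacent to all of $b_0,b,b'$. Take
\begin{align*}
\V_2(L_{b_0};U_b,U_{b'}),\qquad \Lambda_2(U_{b_0};S,L_{a_0}),\qquad L_{a_1},\ L_{a_2},\ L_{a_3}.
\end{align*}
As $a_0b_0\in M$, the vertex $a_0$ is adjacent to $b$ and $b'$. So $L_{a_0}$ is contained in $U_{b_0}$ and is incomparable to $U_b$ and $U_{b'}$. The stars $L_{a_1},L_{a_2},L_{a_3}$ are incomparable to all three co-stars, and $L_{b_0}\parallel U_{b_0}$. The vertices $b,b'$ are touched, $b_0$ is untouched, and all five stars are incomparable to $S$.

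\medskip\noindent\textbf{Case 4:} $3\leq t_A\leq|A|-2$.
Choose distinct touched vertices $a_1,a_2,a_3\in A$, distinct untouched vertices $a,a'\in A$, and a touched vertex $b\in B$. Among the eight or more free vertices of $B$ there are two, say $b'$ and $b''$, that differ from $b$ and are adjacent to all of $a,a',a_1,a_2,a_3$. Take
\begin{align*}
\V_2(S;U_a,U_{a'}),\qquad \Lambda_2(U_b;L_{b'},L_{b''}),\qquad U_{a_1},\ U_{a_2},\ U_{a_3}.
\end{align*}
The two stars are incomparable to $S$ and to all the co-stars other than $U_b$. The vertices $b,a_1,a_2,a_3$ are touched, so their co-stars are incomparable to $S$.

\medskip\noindent\textbf{Case 5:} $t_A\geq|A|-1$ and $t_B\geq|B|-1$.
Each class now has at least seven vertices that are both touched and free. Choose three of them, $a_1,a_2,a_3$, in $A$, and then three of them, $b_1,b_2,b_3$, in $B$ that are adjacent to all of $a_1,a_2,a_3$. Take
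\begin{align*}
\V_2(L_{a_1};U_{a_2},U_{a_3}),\qquad \Lambda_2(U_{b_1};L_{b_2},L_{b_3}),\qquad U_{a_1},\ L_{b_1},\ S.
\end{align*}
No set indexed by some $a_i$ is comparable to a set indexed by some $b_j$. We also have $L_{a_1}\parallel U_{a_1}$ and $L_{b_1}\parallel U_{b_1}$, and $S$ is incomparable to the other eight sets.
\end{proof}

It remains to choose $\Gamma$ with exactly $n$ edges.

\begin{prop}\label{prop:upper}
If $n\geq 500$ and $\PP\in\{\Q,\widehat\Q\}$, then
\begin{align*}
\isat(n,\PP)\leq 2\left\lceil 2\sqrt{n+4}\,\right\rceil+2.
\end{align*}
\end{prop}

\begin{proof}
Let $s=\lceil 2\sqrt{n+4}\,\rceil$ and $h=\lfloor s/2\rfloor$, so that $h\geq 22$. By the choice of $s$,
\begin{align*}
h(s-h)=\lfloor s^2/4\rfloor\geq n+4\qquad\text{and}\qquad h(s-h)-h=\lfloor (s-1)^2/4\rfloor\leq n+3.
\end{align*}
Thus $r=h(s-h)-n$ satisfies $4\leq r\leq h+3$.

If $r\leq h$, take $|A|=h$, $|B|=s-h$ and $|M|=r$. Otherwise take $|A|=h-3\geq19$ and $|B|=s-h+3$. Then $|A||B|-n$ equals $r-9$ or $r-12$, according to the parity of $s$. This number lies between $h-11\geq 4$ and $h-6\leq|A|$, so we may take it as $|M|$. In both cases $|E|=n$ and $|\F_\Gamma|=2s+2$, and Proposition~\ref{prop:sat} gives the bound for $\Q$.

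The same family is induced-$\widehat\Q$-saturated. It has no induced copy of $\widehat\Q$ because it has none of $\Q$. Any induced copy of $\Q$ created by adding a set avoids $\emptyset$ and $E$, and these two members of $\F_\Gamma$ extend it to an induced copy of $\widehat\Q$.
\end{proof}

Since $2\lceil 2\sqrt{n+4}\,\rceil+2<4\sqrt n+8/\sqrt n+4$, this proves the upper bounds in Theorem~\ref{thm:Q}.

\section{A Lower Bound on the Induced Saturation Number}\label{sec:lower}

We first isolate the one property of saturated families that we need. We then show that every family with this property has more than $4\sqrt n-42$ members.

\subsection{Strong Separability}

We call $F\in\F$ \emph{minimal for $y$} if $y\in F$ and no proper subset of $F$ in $\F$ contains $y$. Every member of $\F$ that contains $y$ contains a member that is minimal for $y$.

\begin{definition}[Strong Separation]
A family $\F\subseteq 2^{[n]}$ is \emph{strongly separating} if every $y\in[n]$ lies in some member of $\F$ and, for every $F\in\F$ that is minimal for $y$, there is $G\in\F$ with $F\setminus G=\{y\}$.
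\end{definition}

The next lemma adapts the replacement argument behind Theorem~\ref{thm:log}. For the diamond, it is essentially a lemma of Martin, Smith and Walker~\cite{MSW}.

\begin{lem}\label{lem:strong}
If $\PP\in\mathbb P$, then every induced-$\PP$-saturated family $\F$ in $\B_n$ is strongly separating.
\end{lem}

\begin{proof}
Call a set $S\notin\F$ a \emph{clone} of $F\in\F$ if $S$ and $F$ are comparable and, for every $H\in\F\setminus\{F\}$,
\begin{align*}
H\subseteq S\iff H\subseteq F\qquad\text{and}\qquad S\subseteq H\iff F\subseteq H.
\end{align*}
No member of $\F$ has a clone. Indeed, if $S$ is a clone of $F$, then $\F\cup\{S\}$ has an induced copy of $\PP$ that uses $S$. This copy also uses $F$, since otherwise we could replace $S$ by $F$ and obtain a copy in $\F$. Within the copy, the larger of $S$ and $F$ is the only cover of the smaller, and it covers nothing else. This contradicts UCTP.

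Now fix $y\in[n]$. As $\PP$ has at least two elements, $\F$ is non-empty. If no member of $\F$ contained $y$, then $F\cup\{y\}$ would be a clone of $F$ for any maximal member $F$. So some member contains $y$.

Let $F$ be minimal for $y$, and suppose that no $G\in\F$ has $F\setminus G=\{y\}$. Then $S=F\setminus\{y\}$ is not in $\F$, and every member of $\F$ that contains $S$ contains $F$. By minimality, every member of $\F$ properly contained in $F$ is contained in $S$. So $S$ is a clone of $F$, a contradiction.
\end{proof}

\subsection{The Size of a Strongly Separating Family}

\begin{prop}\label{prop:count}
If $\F\subseteq 2^{[n]}$ is strongly separating and $|\F|=N$, then
\begin{align*}
16n\leq N^2+84N.
\end{align*}
\end{prop}

As in~\cite{MSW} and~\cite{FPST}, we record singleton differences in a directed graph. Freschi et al.\ obtain $n\leq N^2/4$, for $N$ large, by choosing one arc for each point of $[n]$ and applying Mantel's theorem. To gain a further factor of four, we use several arcs for each point, and we also count inclusions that these arcs force.

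Fix $\F$ as in Proposition~\ref{prop:count}. For $y\in[n]$, let $\M_y$ consist of all members of $\F$ that are minimal for $y$ if there are at most four of them, and of any four of them otherwise. For each $F\in\M_y$, fix a set $G(F,y)\in\F$ with $F\setminus G(F,y)=\{y\}$. Let $Y$ be the set of those $y\in[n]$ for which $|\M_y|\geq2$ and $|G(F,y)|>|F|$ for every $F\in\M_y$.

\begin{lem}\label{lem:Y}
We have $|Y|\geq n-3N$.
\end{lem}

\begin{proof}
Suppose that $\M_y=\M_z=\{F\}$ with $y\neq z$. Then $G(F,y)$ contains $z$, so it contains $F$, the only member that is minimal for $z$. This contradicts $y\notin G(F,y)$. Hence at most $N$ points $y$ have $|\M_y|=1$.

Let $Z$ be the set of points $y$ such that $|G(F,y)|\leq|F|$ for some $F\in\M_y$, and fix one such $F$ for each $y\in Z$. Then $|G(F,y)\setminus F|\leq1$. Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb R^n$, and put $e_0=0$. The characteristic vectors of $F$ and $G(F,y)$ differ by $e_y-e_{f(y)}$ for some $f(y)\in\{0,1,\ldots,n\}\setminus\{y\}$.

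The directed graph on $\{0,1,\ldots,n\}$ with arcs $(y,f(y))$, $y\in Z$, has no loops and has out-degrees at most one. So the cycles of its underlying multigraph are vertex-disjoint and have length at least two. Deleting one arc from each cycle leaves a forest with at least $|Z|/2$ edges. The vectors $e_y-e_{f(y)}$ corresponding to these edges are linearly independent, because every non-empty set of them forms a forest with a leaf other than $0$. They lie in the span of the $N$ characteristic vectors of the members of $\F$. Therefore $|Z|\leq2N$.
\end{proof}

For each $y\in Y$ and $F\in\M_y$, draw an arc $F\to G(F,y)$ with \emph{label} $y$. An arc determines its label, and at most four arcs carry any given label. The out-degree of $F$ is
\begin{align*}
d(F)=|\{y\in Y:F\in\M_y\}|.
\end{align*}
For $F,G\in\F$, write $F\prec G$, and call $G$ a \emph{successor} of $F$, if $F\subsetneq G$ or $F\to G$. The relation $\prec$ need not be transitive, but $F\prec G$ always implies $|F|<|G|$.

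\begin{lem}\label{lem:middle}
If $F,H\in\F$ and $F\not\subseteq H$, then at most four sets $G\in\F$ satisfy $F\prec G\prec H$.
\end{lem}

\begin{proof}
Fix $z\in F\setminus H$, and let $F\prec G\prec H$. If $z\notin G$, then $F\to G$ is an arc with label $z$. If $z\in G$, then $G\to H$ is an arc with label $z$. Since $G\notin\{F,H\}$, different sets $G$ give different arcs, and at most four arcs have label $z$.
\end{proof}

\begin{definition}[Thin Families]
A family $\T\subseteq\F$ is \emph{thin} if, for each $H\in\T$, at most eight sets $G\in\T$ satisfy $G\prec H$. For $F\in\F$, let $w(F)$ be the largest size of a thin family of successors of $F$.
\end{definition}

No out-neighbor of $F$ contains $F$. So by Lemma~\ref{lem:middle} the out-neighbors of $F$ form a thin family, and
\begin{align}\label{eq:wd}
w(F)\geq d(F).
\end{align}
We bound the numbers $w(F)$ from above by the usual proof of Mantel's theorem.

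\begin{lem}\label{lem:mantel}
We have $\sum_{F\in\F}w(F)\leq N^2/4+6N$.
\end{lem}

\begin{proof}
For each $F$, choose a thin family $\T_F$ of $w(F)$ successors of $F$. Form a graph on $\F$ by joining each $F$ to all members of $\T_F$. Successors have larger cardinality, so no edge is listed twice, and the graph has $m=\sum_F w(F)$ edges.

The vertices of a triangle can be named so that $|F|<|G|<|H|$, and then $G,H\in\T_F$ and $G\prec H$. Given the edge $FH$, there are at most eight choices for $G$. So there are at most $8m$ triangles.

The degrees of the two ends of an edge sum to at most $N$ plus the number of triangles containing that edge. Summing over all edges and using the Cauchy--Schwarz inequality gives
\begin{align*}
\frac{4m^2}{N}\leq\sum_{F\in\F}\deg(F)^2\leq mN+24m,
\end{align*}
and the lemma follows.
\end{proof}

The next lemma is the source of the factor of four.

\begin{lem}\label{lem:local}
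For every $y\in Y$,
\begin{align*}
\sum_{F\in\M_y}\frac{w(F)+3}{d(F)}\geq4.
\end{align*}
\end{lem}

\begin{proof}
Write $\M_y=\{F_1,\ldots,F_r\}$, $d_i=d(F_i)$ and $w_i=w(F_i)$, with $d_1\geq\cdots\geq d_r\geq1$. If $r=4$, the result follows from~\eqref{eq:wd}. So assume $r\in\{2,3\}$, in which case $\M_y$ contains every member that is minimal for $y$.

Let $\OO_i$ be the set of out-neighbors of $F_i$ that do not lie in $\M_y\cup\{G(F_i,y)\}$. Arcs increase cardinality, so at most $\binom r2$ arcs have both ends in $\M_y$. Therefore
\begin{align}\label{eq:O}
\sum_{i=1}^r|\OO_i|\geq\sum_{i=1}^r d_i-r-\binom r2 .
\end{align}
If $G\in\OO_i$, then the arc $F_i\to G$ has a label other than $y$, so $y\in G$. Thus $G$ contains a member of $\M_y$, and we obtain
\begin{align}\label{eq:contain}
G\in\OO_i\quad\Longrightarrow\quad F_i\not\subseteq G\ \text{ and }\ F_j\subsetneq G\text{ for some }j\neq i.
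\end{align}
Define
\begin{align*}
\T=\{G\in\OO_1\cup\OO_2: F_1\prec G\text{ and }F_2\prec G\}.
\end{align*}
If $H\in\T$, then $F_i\not\subseteq H$ for some $i\in\{1,2\}$, while every member of $\T$ is a successor of this $F_i$. By Lemma~\ref{lem:middle}, $\T$ is thin. Hence $w_1,w_2\geq|\T|$.

Suppose that $r=2$. By~\eqref{eq:contain}, the families $\OO_1$ and $\OO_2$ are disjoint and their union is $\T$. By~\eqref{eq:O}, both $w_1+3$ and $w_2+3$ are at least $d_1+d_2$. So the sum in the lemma is at least $(d_1+d_2)(1/d_1+1/d_2)\geq4$.

Now suppose that $r=3$, and define
\begin{align*}
\C=\{G\in\OO_1\cup\OO_2: F_1\not\subseteq G\text{ and }F_2\not\subseteq G\}.
\end{align*}
By~\eqref{eq:contain}, every member of $\C$ properly contains $F_3$. So $\C$ is disjoint from $\OO_3$, and $\C\cup\OO_3$ consists of successors of $F_3$.

\begin{cl}
The family $\C\cup\OO_3$ is thin, and $|\T|+|\C|\geq|\OO_1|+|\OO_2|$.
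\end{cl}

\begin{proof}
If $H\in\OO_3$, then $F_3\not\subseteq H$. By Lemma~\ref{lem:middle}, at most four sets $G\in\C\cup\OO_3$ have $G\prec H$. If $H\in\C$, then $H$ contains neither $F_1$ nor $F_2$. Each $G\in\C\cup\OO_3$ is a successor of $F_1$ or of $F_2$, by definition if $G\in\C$ and by~\eqref{eq:contain} if $G\in\OO_3$. Applying Lemma~\ref{lem:middle} to $F_1$ and to $F_2$, we see that at most eight such sets have $G\prec H$. So the family is thin.

For the inequality, a set in $\OO_1\cap\OO_2$ lies in both $\T$ and $\C$. A set in $\OO_1\setminus\OO_2$ lies in $\T$ if it contains $F_2$, and in $\C$ otherwise. The same holds with the indices $1$ and $2$ exchanged.
\end{proof}

The claim and~\eqref{eq:O} give
\begin{align*}
w_2+w_3\geq|\T|+|\C|+|\OO_3|\geq d_1+d_2+d_3-6.
\end{align*}
The numbers $x_i=w_i+3-d_i$ are non-negative by~\eqref{eq:wd}, and we have just shown that $x_2+x_3\geq d_1$. As $d_1$ is the largest of the three degrees,
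\begin{align*}
\sum_{i=1}^3\frac{w_i+3}{d_i}=3+\sum_{i=1}^3\frac{x_i}{d_i}\geq3+\frac{x_2+x_3}{d_1}\geq4,
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Sum the inequality of Lemma~\ref{lem:local} over all $y\in Y$. Each $F\in\F$ occurs in exactly $d(F)$ of the families $\M_y$ with $y\in Y$. So by Lemmas~\ref{lem:Y} and~\ref{lem:mantel},
\begin{align*}
4(n-3N)\leq4|Y|\leq\sum_{F\in\F}\bigl(w(F)+3\bigr)\leq\frac{N^2}{4}+9N.
\end{align*}
This rearranges to $16n\leq N^2+84N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\F$ be an induced-$\PP$-saturated family of size $N$ in $\B_n$. By Lemma~\ref{lem:strong} and Proposition~\ref{prop:count}, $16n\leq N^2+84N<(N+42)^2$. Hence $N>4\sqrt n-42$.
\end{proof}

We have already seen that $\Q\in\mathbb P$. The same is true of $\widehat\Q$, since its least element has several covers and its greatest element covers several elements. So Theorem~\ref{thm:lower} supplies the lower bounds in Theorem~\ref{thm:Q}, and Corollary~\ref{cor:main} follows.

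\section{Future Work}

We have found the least induced saturation number in $\mathbb P$ up to an additive constant, which we have not tried to optimize. For arbitrary posets with unbounded induced saturation number, the least possible order of growth is now known to be $\sqrt n$. We have not determined the leading constant in that generality, as Lemma~\ref{lem:strong} depends on UCTP.

\begin{problem}
What is the infimum of $\liminf_{n\to\infty}\isat(n,\PP)/\sqrt n$ over all posets $\PP$ for which $\isat(n,\PP)$ is unbounded?
\end{problem}

By Theorems~\ref{thm:FPST} and~\ref{thm:Q}, the answer lies between $2$ and $4$.

The orders of growth $1$, $\sqrt n$ and $n$ all occur. In general $\isat(n,\PP)$ is bounded by a polynomial in $n$~\cite{BGIJ}, and our results leave open the conjecture that it is always $O(n)$.

\begin{problem}
For which real numbers $\alpha$ is there a poset $\PP$ with $\isat(n,\PP)=n^{\alpha+o(1)}$? In particular, can $\alpha$ lie strictly between $1/2$ and $1$?
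\end{problem}

Finally, by~\cite{IJfour} and Theorem~\ref{thm:Q}, the answer to the following question is between five and nine.

\begin{problem}
What is the least number of elements in a poset whose induced saturation number is unbounded but $o(n)$?
\end{problem}

\end{document}
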